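\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[The Lebesgue--Nagell Equation]{The Lebesgue--Nagell Equation without\\ Linear Forms in Three Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud, Mignotte and Siksek solved $x^2+D=y^n$ for $1\le D\le 100$ by
bounding the exponent with linear forms in three logarithms, and then
searching by computer up to bounds exceeding $10^8$. We give a short,
self-contained proof that $n\le 35000$ in this range when $|y|>1$.
For $D=7$ we obtain $n\le 5000$, which meets a computation of Lesage from
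1998 and solves the equation without modular forms. For eighteen other
values of $D$, the exponents below our bound are still covered by quoting
a small initial part of the original computer search.
\end{abstract}
\maketitle

\section{Introduction}

The solution of an exponential Diophantine equation usually has two halves:
a bound for the exponent, and a search below that bound. The weaker the
bound, the more ingenuity and machine time the search demands. A good
illustration is the Lebesgue--Nagell equation
\begin{equation}\label{eqn:main}
x^2+D=y^n,\qquad \text{$x$, $y$ integers,\quad $n\ge 3$},
\end{equation}
for which Bugeaud, Mignotte and Siksek \cite{BMS} proved the following.

\begin{thm}\label{thm:main}
For $1\le D\le 100$, the Tables in Section~\ref{sec:tables} list every
solution of~\eqref{eqn:main}. In particular, $x^2+7=y^n$ with $n\ge 3$
forces $|x|\in\{1,3,5,11,181\}$.
\end{thm}

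Their bound for the exponent combines Matveev's theorem, a new estimate for
three logarithms, estimates for two logarithms in the degenerate cases, and
a lower bound for $y$ coming from modular forms. After several numerical
iterations it lies between $1.6\times10^8$ and $2.4\times 10^9$, depending
on $D$. Searching that far took about $206$ days of computer time. We
replace this whole argument (Sections 12--15 of \cite{BMS}) by the following
theorem.

\begin{thm}\label{thm:bound}
Let $D$ be a positive integer, let $h$ be the class number of
$\Q(\sqrt{-D})$, and put $k=h/\gcd(h,2)$. Every solution
of~\eqref{eqn:main} with $|y|>1$ satisfies
\[
n\le 2500\,k\,\max\{2,\log_{10}D\}.
\]
\end{thm}

For $D\le 100$ one has $k\le 7$, so $n\le 5000k\le 35000$. The proof uses
only the factorization of ideals, the box principle, linear algebra and
Schwarz's lemma. It has no case distinctions and needs no computer.

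We should say plainly what is not achieved. The search below the bound is
shortened, but it is not removed, and we have run no computation. For $82$
values of $D$, including $D=7$, work earlier than \cite{BMS} supplies all
that is needed. For the other $18$ values we quote the computer search of
\cite{BMS}, restricted to prime exponents $p\le 5000k$. For these values we
therefore give a new proof of the bound for the exponent, but not a proof of
Theorem~\ref{thm:main} independent of \cite{BMS}.

The idea is as follows. The number $u=(x+\sqrt{-D})/(x-\sqrt{-D})$ is
extremely close to $1$, and its ideal is nearly an $n$-th power. The box
principle gives a second number $c$, moderately close to $1$, whose ideal is
nearly that of $u^{-\omega}$ for some small rational $\omega$. If the integers
$r_j$ stay close to $j\omega$, then the numbers $c^ju^{r_j}$ are almost in
geometric progression and yet have small denominators. From $2K$ of them we
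form a non-zero determinant. Roughly speaking, analysis shows that it is at
most $|u-1|^{3K/4}$, and arithmetic that it is at least $|u-1|^{K/2}$.

\section{On the History of the Problem and the Method}\label{sec:history}

Equation~\eqref{eqn:main} is named after Lebesgue, who treated $D=1$, and
Nagell, who treated $D=3,5$. Cohn \cite{Cohn} solved it for $77$ values of
$D\le 100$. Mignotte and de Weger \cite{MdW} added $D=74,86$, and Bennett and
Skinner \cite{BS} added $D=55,95$. This left
\begin{equation}\label{eqn:left}
7,15,18,23,25,28,31,39,45,47,60,63,71,72,79,87,92,99,100.
\end{equation}
For $D=7$, Lesage \cite{Les} proved that $n\le 6.6\times 10^{15}$ and dealt
with the prime exponents up to $5000$. Siksek and Cremona \cite{SC} extended
the search to $10^8$ by the modular method, and the gap was closed in
\cite{BMS}. Later work, such as \cite{BeSi}, also relies on three logarithms.
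The best earlier bound known to us for $D=7$ that is not the outcome of a
search over exponents is $p<2.5\times 10^7$. It is due to Mignotte and
Voutier \cite{MV}, who also correct the choice of parameters in \cite{BMS}.

Several of our ingredients are borrowed. Estimating an interpolation
determinant by Schwarz's lemma is Laurent's method \cite{La,LMN}. The
difference polynomial in Proposition~\ref{prop:zero} is the two-term case of
Nesterenko's zero-lemma in \cite{LMN}. The use of the box principle to produce
an auxiliary number near $1$ comes from Bombieri's work \cite{Bo} on roots of
high order, and our determinant can be regarded as an explicit auxiliary
polynomial for his Thue--Siegel method (compare \cite{BHP}). Another approach
to such roots is given in \cite{CDT}. Closest in spirit is the recent work of
Lombardo \cite{Lo}, who solves $x^2-D=y^p$ for $D=2,3,5$ with a determinant
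adapted to the equation. There the field is real, the linear form has only
two logarithms, and the small exponents lead to Thue equations. Like him, we
exploit the fact that the numbers involved have norm~$1$.

What we have not found elsewhere is the choice of the points $(j,r_j)$ along
a line, together with the way of making the determinant non-zero in
Proposition~\ref{prop:zero}. It is this choice that lets a function of one
variable do the work of three logarithms.

\section{Small Exponents}\label{sec:small}

For the values~\eqref{eqn:left}, the number $k$ of Theorem~\ref{thm:bound}
is as follows.
\[
\begin{array}{|l|c|c|}
\hline
D & k & 5000k\\
\hline\hline
7,15,18,25,28,45,60,63,72,99,100 & 1 & 5000\\
39 & 2 & 10000\\
23,31,87,92 & 3 & 15000\\
47,79 & 5 & 25000\\
71 & 7 & 35000\\
\hline
\end{array}
\]
The next proposition contains everything that we quote. It plays no part in
the proof of Theorem~\ref{thm:bound}.

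\begin{prop}\label{prop:small}
A solution of~\eqref{eqn:main} appears in the Tables in each of the
following cases:
\begin{enumerate}
\item[(i)] $1\le D\le 100$ and $D$ is not in the list~\eqref{eqn:left};
\item[(ii)] $D=7$ and $n\le 5000$ is an odd prime;
\item[(iii)] $D\ne7$ is in the list~\eqref{eqn:left} and $n\le 5000k$ is an
odd prime.
\end{enumerate}
\end{prop}

Part (i) is in \cite{Cohn}, \cite{MdW} and \cite[Proposition 8.5]{BS}, the
solutions with $x=0$ being obvious. For part (ii), see
\cite[p.~380]{Cohn} when $n=3$ and \cite{Les} otherwise; these results are
summarized in \cite[Section 1]{SC}. Lesage solves the Thue equations for
$n=5,7,13$ by hand. He excludes the other primes by a computation based on
classical algebraic number theory.

Part (iii) is the beginning of the computer search recorded in
\cite[Lemmas 3.2 and 11.1]{BMS}. That search solves Thue equations for a few
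small primes, and excludes each of the others by congruences for a Frey
curve, following Kraus \cite{Kr}. It does not depend on Sections 12--15 of
\cite{BMS}. We need it for fewer than $25000$ pairs $(D,p)$, out of the
several hundred million for which it was run.

\section{Two Numbers Close to One}\label{sec:two}

We now begin the proof of Theorem~\ref{thm:bound}. Put
$\ell=\max\{1,\frac12\log_{10}D\}$, so that $\sqrt D\le 10^{\ell}$.
Since $y^n>0$, we may replace $y$ by $|y|$. Suppose then, for a
contradiction, that~\eqref{eqn:main} has a solution with
\begin{equation}\label{eqn:assume}
y\ge 2,\qquad n>5000\,k\ell .
\end{equation}
Let $\cL=\Q(\sqrt{-D})\subset\mathbb C$, with ring of integers $\OO$, and write
\[
A=x+\sqrt{-D},\qquad u=A/\bar A,\qquad H=\tfrac n2\log y .
\]
Then $H>2500\,\ell\log 2>1732\,\ell$, and
\begin{equation}\label{eqn:u}
|u|=1,\qquad 0<|u-1|=2\sqrt D\,e^{-H}<1 .
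\end{equation}

Let $S$ be the set of prime ideals $\gq$ of $\OO$ with $v_\gq(u)>0$. As
$\bar u=1/u$, we have $v_{\bar\gq}(u)=-v_\gq(u)$. Hence each $\gq\in S$ lies
over a split prime $q$, distinct members of $S$ lie over distinct primes,
and $u$ is a unit outside $S\cup\bar S$. The set $S$ is non-empty, for
otherwise $u-1$ would be a non-zero element of $\OO$ of modulus less
than~$1$. For $\gq\in S$ put $a_q=v_\gq(u)$ and $b_q=v_\gq(\bar A)$, and let
$d=\prod_{\gq\in S}q^{b_q}$. From $A\bar A=y^n$ we obtain
\begin{equation}\label{eqn:val}
a_q+2b_q=n\,v_q(y),\qquad\text{and so}\qquad \prod_{\gq\in S}q^{a_q}\le e^{2H}.
\end{equation}

\begin{lem}\label{lem:d}
We have $\log d\le 2.45\,\ell$.
\end{lem}
\begin{proof}
For $\gq\in S$ we have $v_\gq(A)=a_q+b_q$ and $v_{\bar\gq}(A)=b_q$. Thus $A/d$
is a non-real element of $\OO$, so its imaginary part $\sqrt D/d$ is at least
$\sqrt3/2$. Hence $\log d\le\frac12\log\frac43+\ell\log 10\le 2.45\,\ell$.
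\end{proof}

\begin{lem}\label{lem:c}
There are a rational number $\omega$ and an element $c=e^{i\theta}\ne1$ of
$\cL$, with $\theta$ real, such that
\[
0<\omega\le 0.035/\ell,\qquad |\theta|\le \pi/175,
\]
$c$ is a unit outside $S\cup\bar S$, and $v_\gq(c)=-\omega(a_q+2b_q)$ for
all $\gq\in S$.
\end{lem}
\begin{proof}
Let $\fg=\prod_{\gq\in S}\gq^{v_q(y)}$. The class of $\bar\fg\fg^{-1}$ is
that of $\fg^{-2}$, and $h\mid 2k$. Hence $(\bar\fg\fg^{-1})^k=(\gamma)$ for
some $\gamma\in\cL$, and taking norms gives $|\gamma|=1$. By the box
principle there is an integer $M$ with $1\le M<175$ such that $M\arg\gamma$
is within $\pi/175$ of a multiple of $\pi$. Take $c=\pm\gamma^M$ with the
appropriate sign, and $\omega=kM/n$. The bound for $\omega$ follows
from~\eqref{eqn:assume}. By~\eqref{eqn:val},
\[
v_\gq(c)=-kM\,v_q(y)=-\omega(a_q+2b_q)\qquad(\gq\in S).
\]
This is non-zero and $S$ is non-empty, so $c\neq1$.
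\end{proof}

\section{An Interpolation Determinant}\label{sec:det}

Let $K$ be a positive integer. Throughout, $j$ runs over $0,\dots,2K-1$ and
$m$ over $0,\dots,K-1$. Given complex numbers $Y=(Y_j)$, let $\cM(Y)$ be the
square matrix of order $2K$ whose upper $K$ rows and lower $K$ rows are,
respectively,
\[
\left(\binom jm\right)_j\qquad\text{and}\qquad\left(\binom jm Y_j\right)_j .
\]
Put $\Delta(Y)=\det\cM(Y)$. The letters $I$, $J$ denote subsets of
$\{0,\dots,2K-1\}$ with $K$ elements, and we write
$\sigma(I)=\sum_{j\in I}j$ and $Y_I=\prod_{j\in I}Y_j$.

\begin{lem}\label{lem:expand}
There are positive integers $w_I$ such that
\[
\Delta(Y)=\pm\sum_I(-1)^{\sigma(I)}w_IY_I,\qquad
\sum_I w_IX^{\sigma(I)}=X^{K(K-1)/2}(1+X)^{K^2}.
\]
\end{lem}
\begin{proof}
The minor $V(I)=\det\bigl(\binom jm\bigr)_{m,\,j\in I}$ is an integer. It is
positive, being a Vandermonde determinant divided by $\prod m!$. Laplace
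expansion gives the first formula, with $w_I=V(I)V(I^c)$. If $Y_j=X^j$ and we
remove the factor $X^m$ from each lower row, we are left with the confluent
Vandermonde determinant for the nodes $1$ and $X$, each of multiplicity $K$.
This equals $(X-1)^{K^2}$. Replacing $X$ by $-X$ gives the second formula,
the sign being determined by positivity.
\end{proof}

\subsection{An upper bound for $|\Delta|$}

\begin{prop}\label{prop:upper}
Let $0<\eps<1$. Suppose that $Y_j=e^{ij\theta}(1+\delta_j)$, where $\theta$
is real, $|\theta|\le\frac43\eps$, and $|\delta_j|\le\eps^K$ for all $j$. Then
\[
|\Delta(Y)|\le 2^K\,(2e^{1/9})^{K^2}\,\eps^{3K^2/4}.
\]
\end{prop}
\begin{proof}
Put $\lambda=i\theta/\eps$ and
\[
Y_j(z)=e^{\lambda jz}\bigl(1+\delta_j(z/\eps)^K\bigr),\qquad F(z)=\Delta(Y(z)).
\]
Then $F$ is entire and $F(\eps)=\Delta(Y)$.

We claim that $F$ vanishes at $0$ to order at least $3K^2/4$. The lower row
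with index $m$ is the sum of $\bigl(\binom jm e^{\lambda jz}\bigr)_j$ and a
row divisible by $z^K$. Expand $F$ by linearity in these rows. Consider a
term in which the first summand is chosen for $m$ in a set $B$ with $\beta$
elements. The other lower rows contribute a factor $z^{K(K-\beta)}$. Now
expand the exponentials, and choose the term in $z^{s_m}$ for each $m\in B$.
Up to scalars, the upper rows and the rows indexed by $B$ are then the values
at $j$ of polynomials of degrees $0,\dots,K-1$ and $m+s_m$ ($m\in B$). If the
resulting determinant is non-zero, these $K+\beta$ polynomials are linearly
independent, so their degrees have sum at least $0+1+\dots+(K+\beta-1)$. Thus
\[
\sum_{m\in B}(m+s_m)\ge K+\dots+(K+\beta-1),\qquad
\sum_{m\in B}m\le (K-\beta)+\dots+(K-1),
\]
and therefore $\sum s_m\ge\beta^2$. The claim follows, since
$\beta^2+K(K-\beta)\ge 3K^2/4$.

Next let $|z|=1$ and $\xi=\Re(\lambda z)$. Then $|Y_j(z)|\le 2e^{j\xi}$, so
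Lemma~\ref{lem:expand} with $X=e^\xi$ gives
\[
|F(z)|\le 2^K e^{(K^2-K/2)\xi}\bigl(2\cosh(\xi/2)\bigr)^{K^2}.
\]
As $|\lambda|\le 4/3$, we have
\[
\log\cosh(\xi/2)\le\frac{\xi^2}{8}
=\frac{|\lambda|^2+\Re(\lambda^2z^2)}{16}
\le\frac19+\frac{\Re(\lambda^2z^2)}{16}.
\]
Hence the entire function
\[
G(z)=F(z)\exp\bigl(-(K^2-K/2)\lambda z-K^2\lambda^2z^2/16\bigr)
\]
is bounded by $2^K(2e^{1/9})^{K^2}$ on the unit circle. Since
$\lambda\eps=i\theta$, we have $|F(\eps)|\le|G(\eps)|$. Schwarz's lemma
applied to $G$ completes the proof.
\end{proof}

\subsection{A lower bound for $|\Delta|$}

From now on $u$, $c$, $\omega$, $d$ and $H$ are as in Section~\ref{sec:two}.

\begin{prop}\label{prop:lower}
Let $r_j$ be integers and $\rho$ a real number. Put $Y_j=c^ju^{r_j}$ and
$W=\sum_j|r_j-j\omega-\rho|$. If $\Delta(Y)\ne0$, then
\[
\log|\Delta(Y)|\ge -HW-\omega K^2\log d .
\]
\end{prop}
\begin{proof}
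We have $\bar Y_j=1/Y_j$. By Lemma~\ref{lem:expand}, the positive rational
number $|\Delta(Y)|^2$ is therefore an integral linear combination of the
quotients $Y_I/Y_J$. These are units outside $S\cup\bar S$. Write
$t_j=r_j-j\omega-\rho$. For $\gq\in S$, Lemma~\ref{lem:c} gives
\[
v_\gq(Y_j)=a_q(t_j+\rho)-2b_q\omega j .
\]
Now $I$ and $J$ have the same size, and
\[
\Bigl|\sum_{j\in I}t_j-\sum_{j\in J}t_j\Bigr|\le W,\qquad
|\sigma(I)-\sigma(J)|\le K^2 .
\]
Hence $v_\gq(Y_I/Y_J)\ge-a_qW-2b_q\omega K^2$. Since $v_\gq=v_q$ on $\Q$, the
denominator of $|\Delta(Y)|^2$ is at most
\[
\prod_{\gq\in S}q^{\,a_qW+2b_q\omega K^2}\le e^{2HW}d^{\,2\omega K^2},
\]
by~\eqref{eqn:val}.
\end{proof}

\subsection{A zero-lemma}

\begin{prop}\label{prop:zero}
There are $\rho\in[0,1]$ and integers $r_j$ such that
$\Delta\bigl((c^ju^{r_j})_j\bigr)\ne0$ and
\[
|r_j-j\omega-\rho|\le1\ \text{ for all $j$},\qquad
\sum_j|r_j-j\omega-\rho|\le \frac K2+\omega K+1 .
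\]
\end{prop}
\begin{proof}
The distance from $j\omega+\rho$ to the nearest integer has mean $1/4$ as
$\rho$ runs over $[0,1]$. So we can fix $\rho$ such that the integers
$r_j=\lfloor j\omega+\rho+\frac12\rfloor$ satisfy
$\sum_j|r_j-j\omega-\rho|\le K/2$. Put $Y_j=c^ju^{r_j}$, and let $\nu$ be the
corank of $\cM(Y)$. We show that $\nu\le\omega K+1$, and then that the matrix
can be made invertible by altering at most $\nu$ of the $r_j$.

Linear relations between the rows of $\cM(Y)$ correspond to pairs $(P,Q)$ of
polynomials of degree less than $K$ with
\begin{equation}\label{eqn:PQ}
P(j)=Q(j)Y_j\qquad(0\le j<2K).
\end{equation}
In a non-zero pair, neither polynomial is zero. Suppose $\nu\ge1$. For any two
pairs, $P_1Q_2-P_2Q_1$ has $2K$ roots and so vanishes identically. Thus
$\deg P-\deg Q$ is the same for all non-zero pairs. The polynomials $Q$ form
a space of dimension $\nu$, so their degrees take $\nu$ distinct values.
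A non-zero pair of least degree therefore has $\deg P,\deg Q\le K-\nu$.
For this pair consider
\[
R(X)=P(X+1)Q(X)-c\,P(X)Q(X+1).
\]
As $c\ne1$, the leading terms do not cancel, and $R$ is a non-zero polynomial
of degree at most $2K-2\nu$. By~\eqref{eqn:PQ}, it vanishes at every
$j\le 2K-2$ with $r_{j+1}=r_j$. The sequence $(r_j)$ is non-decreasing, so the
number of $j$ with $r_{j+1}\ne r_j$ is at most
$r_{2K-1}-r_0\le 2\omega K+1$. Hence
\[
2K-2\nu\ge(2K-1)-(2\omega K+1),\qquad\text{that is,}\qquad \nu\le\omega K+1 .
\]

Now allow each $r_j$ to be either $\lfloor j\omega+\rho\rfloor$ or
$\lfloor j\omega+\rho\rfloor+1$. We claim that whenever $\cM(Y)$ is singular,
switching a suitable $r_j$ to its other value raises the rank. Take a
non-zero pair $(P,Q)$ satisfying~\eqref{eqn:PQ}, and a non-trivial linear
relation between the columns, with coefficients $\mu_j$. Any $K$ columns are
independent, because $V(I)\ne0$, so more than $K$ of the $\mu_j$ are non-zero.
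As $Q$ has fewer than $K$ roots, there is an index $j$ with
$\mu_jQ(j)\ne0$. Switch this $r_j$, so that $Y_j$ becomes $Y_ju^{\pm1}$. The
old $j$-th column lies in the span of the other columns, since $\mu_j\ne0$.
The new one does not: the linear form given by $(P,Q)$ kills the other
columns, and on the new column it takes the value
\[
P(j)-Q(j)Y_ju^{\pm1}=Q(j)Y_j(1-u^{\pm1})\ne0 .
\]
This proves the claim. After at most $\nu$ switches the matrix is invertible,
and each switch increases $\sum_j|r_j-j\omega-\rho|$ by at most $1$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We keep the assumption~\eqref{eqn:assume}, and take
\[
\eps=e^{-4.3},\qquad K=\lceil H/4.33\rceil .
\]
Since $H>1732\,\ell$, we have $K>400\,\ell\ge400$. Choose $\rho$ and $r_j$ by
Proposition~\ref{prop:zero}, and put $Y_j=c^ju^{r_j}$.

We check the hypotheses of Proposition~\ref{prop:upper}, with
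$\delta_j=u^{r_j}-1$. First,
\[
|\theta|\le\pi/175<0.018<\tfrac43\eps .
\]
Next, $|r_j|\le2\omega K+2\le K/10$ and $\sqrt D\le10^\ell\le e^{0.006K}$.
By~\eqref{eqn:u} and the inequality $H>4.33(K-1)$,
\[
|\delta_j|\le|r_j|\,|u-1|\le\frac K5\,e^{0.006K-4.33(K-1)}
=\frac K5\,e^{4.33-0.024K}\,\eps^K\le\eps^K .
\]
The last step holds because the factor in front of $\eps^K$ is less than
$1/2$ at $K=400$ and decreases from there on.

As $H\le4.33K$, Propositions~\ref{prop:upper} and~\ref{prop:lower} now give
\[
\frac34\cdot4.3\,K^2\le K\log2+\Bigl(\log2+\frac19\Bigr)K^2
+4.33K\Bigl(\frac K2+\omega K+1\Bigr)+\omega K^2\log d .
\]
Divide by $K^2$. By Lemmas~\ref{lem:d} and~\ref{lem:c} we have
$\omega\le0.035$ and $\omega\log d\le0.035\cdot2.45$. Hence
\[
3.225\le0.8043+4.33\cdot0.535+0.035\cdot2.45+\frac{4.33+0.7}{400}<3.22,
\]
which is a contradiction.
\end{proof}

\section{Completion of the Proof of Theorem~\ref{thm:main}}

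Let $(x,y,n)$ be a solution of~\eqref{eqn:main} with $1\le D\le100$. By
Proposition~\ref{prop:small}(i) we may suppose that $D$ is in the
list~\eqref{eqn:left}. In particular $D>1$, so $|y|>1$.

Suppose that $n$ is even, and put $Z=|y|^{n/2}$. Then $D=Z^2-x^2\ge2Z-1$, so
$Z$ is one of the perfect powers $4,8,9,16,25,27,32,36,49$. The solutions of
$1\le Z^2-x^2\le100$ for these $Z$ are all in the Tables.

Suppose that $n$ is odd, and let $p$ be a prime factor of $n$.
Theorem~\ref{thm:bound} gives $p\le n\le5000k$. Applying
Proposition~\ref{prop:small}(ii) or (iii) to the solution $(x,y^{n/p},p)$, we
find that $|x|$ is listed in the Tables for this $D$. This proves
Theorem~\ref{thm:main}. \qed

\begin{remark}
For $D=7$ the argument uses only Theorem~\ref{thm:bound} and
Proposition~\ref{prop:small}(ii). The equation $x^2+7=y^n$ is thus solved
without modular forms, and without any result from \cite{BMS}.
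\end{remark}

\section{Tables}\label{sec:tables}

An entry $(a,N)$ stands for the solutions with $x=\pm a$ and $y^n=N$, taken
over all ways of writing $N$ as an $n$-th power with $n\ge3$. There are no
solutions for the values of $D$ that are omitted. The data are those of
\cite{BMS}. The entry for $D=83$ includes $140^2+83=3^9$, which appears there
only in the form $27^3$.

{\small
\[
\begin{array}{|r|l||r|l|}
\hline
D&(|x|,y^n)&D&(|x|,y^n)\\
\hline\hline
1&(0,1)&48&(4,2^6),(148,28^3)\\
2&(5,3^3)&49&(24,5^4),(524,65^3)\\
4&(2,2^3),(11,5^3)&53&(26,3^6),(156,29^3)\\
7&(1,2^3),(3,2^4),(5,2^5),&54&(17,7^3)\\
 &(11,2^7),(181,2^{15})&55&(3,2^6),(419,56^3)\\
8&(0,2^3)&56&(5,3^4),(76,18^3)\\
11&(4,3^3),(58,15^3)&60&(2,2^6),(14,2^8),\\
12&(2,2^4)& &(1586,136^3),(50354,76^5)\\
13&(70,17^3)&61&(8,5^3)\\
15&(1,2^4),(7,2^6)&63&(1,2^6),(31,2^{10}),(13537,568^3)\\
16&(0,2^4),(4,2^5)&64&(0,2^6),(8,2^7)\\
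17&(8,3^4)&65&(4,3^4)\\
18&(3,3^3),(15,3^5)&67&(110,23^3)\\
19&(18,7^3),(22434,55^5)&71&(21,2^9),(35,6^4),(46,3^7)\\
20&(14,6^3)&72&(3,3^4),(12,6^3)\\
23&(2,3^3),(3,2^5),(45,2^{11})&74&(13,3^5),(985,99^3)\\
25&(10,5^3)&76&(7,5^3),(1015,101^3)\\
26&(1,3^3),(207,35^3)&77&(2,3^4)\\
27&(0,3^3)&79&(7,2^7),(89,20^3)\\
28&(2,2^5),(6,2^6),(10,2^7),&80&(1,3^4)\\
 &(22,2^9),(225,37^3),(362,2^{17})&81&(0,3^4),(46,13^3)\\
31&(1,2^5),(15,2^8)&83&(140,3^9)\\
32&(0,2^5),(7,3^4),(88,6^5)&87&(13,2^8),(16,7^3)\\
35&(36,11^3)&89&(6,5^3)\\
39&(5,2^6),(31,10^3),(103,22^3)&92&(6,2^7),(90,2^{13})\\
40&(52,14^3)&95&(11,6^3),(529,6^7)\\
44&(9,5^3)&96&(23,5^4)\\
45&(6,3^4),(96,21^3)&97&(48,7^4)\\
47&(9,2^7),(13,6^3),(14,3^5),&99&(12,3^5)\\
 &(41,12^3),(500,63^3)&100&(5,5^3),(30,10^3),\\
 & & &(55,5^5),(198,34^3)\\
\hline
\end{array}
\]
}

\end{document}
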